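\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Positive minors and the rational points of a pfaff curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pila proved that a nonalgebraic pfaff curve has at most $\exp(5\sqrt{\log H})$ rational points of height $\le H$, once $H$ exceeds an explicit function of the order and degree. We give a short proof of this theorem, and of its later sharpening to a power of $\log H$. The analytic estimates of the determinant method are replaced by one elementary inequality for matrices with positive maximal minors.

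\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 11D45 (11J99, 15B48)
\end{abstract}

\section{Introduction}

In \cite{Pila06} Pila bounded the number of rational points of height $\le H$ on the graph of a nonalgebraic pfaffian function. The domain need not be compact, and the bound depends only on $H$ and on the order and degree of the function. He improved the bound to a power of $\log H$ in \cite{Pila07}. Binyamini, Novikov and Zak \cite{BNZ} obtained such bounds in all dimensions, in their proof of Wilkie's conjecture.

For curves, these proofs follow the plan of Bombieri and Pila \cite{BP}. The curve is cut into graphs of slope at most $1$ over one axis or the other. These are subdivided, at many scales, until the higher derivatives are under control. An analytic estimate then forces certain determinants to vanish, so that the rational points lie on auxiliary algebraic curves. Lastly, the intersections with those curves are counted.

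The proof given here needs none of these four steps. We cut the curve once, into arcs on which the determinants \emph{never} vanish, and so have constant sign. The Pl\"ucker relation then shows that an arc with many rational points has a determinant larger than the heights allow. Neither the length of an arc nor the size of a derivative is estimated.

\begin{definition}[\cite{GV,Kh}]
Let $U\subset\RR$ be an open interval, possibly unbounded. Analytic functions $f_1,\dots,f_r$ on $U$ form a \emph{pfaffian chain} of order $r\ge0$ and degree $\alpha\ge1$ if
\[
f_j'=g_j(x,f_1,\dots,f_j),\qquad j=1,\dots,r,
\]
for real polynomials $g_j$ of degree $\le\alpha$. If $\beta\ge1$ and $P$ is a real polynomial of degree $\le\beta$, then $f=P(x,f_1,\dots,f_r)$ is a \emph{pfaffian function} of order $r$ and degree $(\alpha,\beta)$. Its graph over any connected subset of $U$ is a \emph{pfaff curve} of that order and degree. The curve is \emph{nonalgebraic} if no nonzero polynomial in $\RR[x,y]$ vanishes on it.
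\end{definition}

\begin{definition}
A point $(a/b,a'/b')\in\QQ^2$, written in lowest terms with $b,b'\ge1$, has \emph{height} $\max(|a|,b,|a'|,b')$. For $X\subset\RR^2$, the number of rational points of $X$ of height $\le H$ is denoted $N(X,H)$.
\end{definition}

The main theorem of \cite{Pila06} is the following.

\begin{theorem}\label{main}
Every nonalgebraic pfaff curve $X$ of order $r$ and degree $(\alpha,\beta)$ satisfies
\[
N(X,H)\le\exp\big(5\sqrt{\log H}\big)
\]
for all $H\ge c(r,\alpha,\beta)$, where $c$ is the explicit function in \eqref{c} below.
\end{theorem}

It follows at once from the next bound, which is of the type found in \cite{Pila07} and is what the argument naturally gives.

\begin{theorem}\label{polylog}
For $X$ as in \ref{main} and all $H\ge e$,
\[
N(X,H)\le 2^{1+r(r+1)/2}\,(\alpha+\beta)^{r+1}\,(38\log H)^{4r+8}.
\]
\end{theorem}

Beyond calculus and linear algebra, the only result quoted is Khovanskii's bound for the zeros of a pfaffian function, on which the earlier proofs also rest. The separate theorem on algebraic curves in \cite{Pila06} is not considered here.

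Several of the ingredients have been used before. The determinants of monomials, and their integrality, come from \cite{BP}. Their nonvanishing between zeros of Wronskians is P\'olya's criterion \cite{Po}. Binyamini, Cluckers and Novikov \cite{BCN} cut algebraic curves in just this way, and give references to earlier uses of the criterion. They use it to count the intersections with auxiliary curves, which they still construct by smooth parametrization. The device of averaging Pl\"ucker relations over cyclic shifts and applying a maximum principle appears in the work of Ogranovich \cite{Og} on $2\times n$ matrices. The particular relations used in \S2 form the well-known octahedron recurrence, which averages to an inequality of $Q$-system type (cf.\ \cite{Kl}). The contribution of this note is Lemma \ref{minors} and its use in counting points; I have not found either in the literature.

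\section{The Main Lemma}

Let $D\ge2$ be even and let $v_0,\dots,v_{2D-1}\in\RR^D$. Identify the index set $\{0,\dots,2D-1\}$ with $\ZZ/2D\ZZ$, so that a set $S$ of indices has translates $S+t$. If $\#S=D$, let $\Delta(S)$ be the determinant of the vectors $v_s$, $s\in S$, taken in increasing order of $s\in\{0,\dots,2D-1\}$.

Suppose that $\#K=D-2$ and that $i,j,k,l$ are distinct indices outside $K$, in cyclic order. Write $Kij$ for $K\cup\{i,j\}$. The three-term Pl\"ucker relation is
\begin{equation}\label{plucker}
\Delta(Kik)\,\Delta(Kjl)=\Delta(Kij)\,\Delta(Kkl)+\Delta(Kil)\,\Delta(Kjk).
\end{equation}
To check it, note that it is unchanged by permuting $i,j,k,l$ cyclically, so we may take $i<j<k<l$. Moving the columns in $K$ to the end of each determinant multiplies all three terms by the same sign. If those columns are dependent, all terms vanish. Otherwise, passing to the quotient of $\RR^D$ by their span reduces \eqref{plucker} to the case $D=2$, which is seen by expanding.

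\begin{lemma}\label{minors}
If $\Delta(S)\ge1$ for every $S$, then $\Delta(S)\ge\exp(D^2/12)$ for some $S$.
\end{lemma}

\begin{proof}
For integers $0\le p,q\le D$, take a block of $p$ indices, skip $q$, and take $D-p$ more:
\[
S(p,q)=\{0,\dots,p-1\}\cup\{p+q,\dots,D+q-1\}.
\]
Average over the translates of this set, putting
\[
u(p,q)=\frac1{2D}\sum_{t=0}^{2D-1}\log\Delta\big(S(p,q)+t\big)\ \ge\ 0 .
\]
It suffices to show that $u(D/2,D/2)\ge D^2/12$.

Let $0<p,q<D$. With $(i,j,k,l)=(0,\,p,\,p+q,\,D+q)$ and $K=S(p,q)\setminus\{i,k\}$, the six sets in \eqref{plucker} are
\begin{align*}
Kik&=S(p,q), & Kij&=S(p+1,q), & Kil&=S(p,q+1),\\
Kjl&=S(p,q)+1, & Kkl&=S(p-1,q)+1, & Kjk&=S(p,q-1)+1.
\end{align*}
Apply \eqref{plucker} to each translate of this configuration, use $\log(A+B)\ge\log2+\frac12(\log A+\log B)$, and average. After division by $2$ the result is
\begin{equation}\label{super}
u(p,q)\ \ge\ \frac{\log2}{2}+\frac{u(p+1,q)+u(p-1,q)+u(p,q+1)+u(p,q-1)}4 .
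\end{equation}

Now put
\[
w(p,q)=u(p,q)+\tfrac13\big((p-D/2)^2+(q-D/2)^2\big).
\]
The mean of the added term over the four neighbours of $(p,q)$ exceeds its value at $(p,q)$ by exactly $\frac13$. Since $\frac13<\frac12\log2$, it follows from \eqref{super} that at every interior point of the grid $\{0,\dots,D\}^2$ the value of $w$ is strictly greater than its mean over the four neighbours. So $w$ attains its minimum on the boundary, where $w\ge\frac13(D/2)^2$. Hence $u(D/2,D/2)=w(D/2,D/2)\ge D^2/12$.
\end{proof}

\section{Pfaff curves}

We need two classical facts. The first concerns Wronskians,
$W(\phi_1,\dots,\phi_k)=\det\big(\phi_j^{(i-1)}\big)_{1\le i,j\le k}$; part (b) is P\'olya's criterion.

\begin{proposition}\label{wronski}
Let $\phi_1,\dots,\phi_D$ be analytic on an open interval $I$, and put $W_k=W(\phi_1,\dots,\phi_k)$ for $k=1,\dots,D$.

\smallskip
{\rm(a)} If the $\phi_k$ are linearly independent, then no $W_k$ vanishes identically.

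\smallskip
{\rm(b)} If no $W_k$ has a zero in $I$, then the determinants $\det(\phi_k(x_l))$, for $x_1<\dots<x_D$ in $I$, are nonzero and all have the same sign.
\end{proposition}

\begin{proof}
Use induction on $D$, the case $D=1$ being clear. Where $\phi_1\ne0$, put $\psi_k=(\phi_k/\phi_1)'$. Leibniz's rule and row operations give
\[
W_k=\phi_1^k\,W(1,\phi_2/\phi_1,\dots,\phi_k/\phi_1)=\phi_1^k\,W(\psi_2,\dots,\psi_k).
\]
For (a), pass to a subinterval on which $\phi_1\neq0$. The $\phi_k$ remain independent there, being analytic. Hence $\psi_2,\dots,\psi_D$ are independent, and the inductive hypothesis applies.

In (b), $\phi_1=W_1$ has no zeros. If the determinant vanishes, then a nontrivial combination $\sum c_k\phi_k/\phi_1$ has $D$ zeros. By Rolle's theorem $\sum_{k\ge2}c_k\psi_k$ has $D-1$ zeros. By induction $c_2=\dots=c_D=0$, and then $c_1=0$, a contradiction. The sign is constant because the set of increasing $D$-tuples in $I$ is connected.
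\end{proof}

\begin{proposition}[Khovanskii]\label{zeros}
Let $g$ be a pfaffian function of order $r\ge1$ and degree $(\alpha,B)$ on an open interval. If $g$ is not identically zero, it has at most $2^{r(r-1)/2}B(\alpha+B)^r$ zeros.
\end{proposition}

\begin{proof}
Khovanskii's theorem (\cite{Kh}; see \cite[3.1]{GV} with $n=1$) states that this number bounds the zeros at which $g'\ne0$. Given any $m$ zeros of $g$, simple or not, take $\epsilon>0$ small. By analyticity, on each side of each of them there is a nearby simple zero of $g-\epsilon$ or of $g+\epsilon$. So one of these two functions, which have the same order and degree as $g$, has at least $m$ simple zeros.
\end{proof}

\begin{proof}[Proof of \ref{polylog}]
We may take $X$ to be the graph of $f$ over all of $U$. As $X$ is nonalgebraic, $r\ge1$. Let $d$ be an even integer with
\[
36\log H\le d\le38\log H,
\]
and put $D=d^2$. List the functions $x^hf(x)^m$, $0\le h,m<d$, as $\phi_1=1,\phi_2,\dots,\phi_D$. They are linearly independent because $X$ is nonalgebraic. By \ref{wronski}(a), none of their Wronskians $W_1=1,W_2,\dots,W_D$ vanishes identically.

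Each $\phi_k$ is a polynomial in $x,f_1,\dots,f_r$ of degree at most $2d\beta\le D\beta$. By the chain rule, differentiation raises the degree of such a polynomial by at most $\alpha-1$. So the entries of $W_k$ have degree at most $D(\alpha+\beta)$, and $W_k$ is pfaffian of order $r$ and degree $(\alpha,B)$ with $B=D^2(\alpha+\beta)$. Since $\alpha\le B$, by \ref{zeros} it has at most
\[
Z=2^{r(r+1)/2}B^{r+1}
\]
zeros. Remove the zeros of $W_2,\dots,W_D$ from $U$. Fewer than $DZ$ points are removed, and at most $DZ$ open intervals remain.

We claim that over each of these intervals $X$ has fewer than $2D$ rational points of height $\le H$. Suppose that it has $2D$ of them, with abscissae $x_0<\dots<x_{2D-1}$. Let $b_s,b_s'\ge1$ be the denominators of $x_s$ and $f(x_s)$, and put
\[
v_s=(b_sb_s')^{d-1}\big(\phi_1(x_s),\dots,\phi_D(x_s)\big).
\]
The coordinates of $v_s$ are integers of absolute value at most $H^{2d}$. By \ref{wronski}(b), the minors $\Delta(S)$ are nonzero integers of one sign. After negating the first coordinate of every $v_s$ if necessary, they are all $\ge1$. Lemma \ref{minors} and the trivial bound for a determinant now give
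\[
\exp(D^2/12)\ \le\ D!\,H^{2dD}\ \le\ \big(d^2H^{2d}\big)^D\ <\ H^{3dD},
\]
because $d^2<e^d\le H^d$. As $D=d^2$, this says that $d<36\log H$. The contradiction proves the claim.

Allowing for the removed points as well,
\[
N(X,H)\le DZ+DZ(2D-1)=2D^2Z=2^{1+r(r+1)/2}(\alpha+\beta)^{r+1}d^{\,4r+8},
\]
and $d\le38\log H$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Put
\begin{equation}\label{c}
C=2^{1+r(r+1)/2}(\alpha+\beta)^{r+1}\,38^{4r+8}\,(8r+16)!\,,\qquad
c(r,\alpha,\beta)=\exp\Big(\frac{(\log C)^2}{16}\Big).
\end{equation}
Let $H\ge c(r,\alpha,\beta)$ and $L=\sqrt{\log H}$. Then $L\ge\frac14\log C\ge1$, so \ref{polylog} applies. Since $L^{8r+16}\le(8r+16)!\,e^L$, it gives $N(X,H)\le Ce^L\le e^{5L}$.
\end{proof}

\begin{remarks}\leavevmode

1. The pfaffian hypothesis was used only to count the zeros of the Wronskians. Let $X$ be the graph of any nonalgebraic analytic function on an open interval, let $H\ge e$, and choose $D$ as above. If $W_1\cdots W_D$ has $n$ distinct zeros, the same proof gives $N(X,H)<2D(n+1)$.

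\smallskip
2. Khovanskii's theorem is sometimes stated only for chains defined on the whole line. That case is enough for \ref{main}. Indeed, for any open interval $U$ there is an analytic diffeomorphism $\theta:\RR\to U$ (linear, exponential or logistic) such that $\theta'$ is a polynomial in $\theta$ of degree $\le2$. Then $\theta,f_1\circ\theta,\dots,f_r\circ\theta$ is a pfaffian chain on $\RR$, and all the bounds above follow with $(r+1,\alpha+2)$ in place of $(r,\alpha)$.
\end{remarks}

\end{document}
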